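\documentclass[12pt]{article}
\usepackage[top=2.25cm, bottom=2.25cm, left=2.2cm, right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cod}{cod}

\begin{document}
\title{The optimal constant for judicious partitions of uniform hypergraphs near the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi(r,k)$ be the largest constant such that every $r$-uniform hypergraph with $m$ edges has a $k$-partition in which each part meets at least $(\pi(r,k)-o(1))m$ edges. Lin and Zeng recently proved the Bollob\'as--Thomason conjecture and disproved the value of $\pi(r,r)$ predicted by Bollob\'as and Scott. Their results place $\pi(r,r)-1/2$ between orders $1/r$ and $1/\sqrt r$. In this paper, we show that
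\[
 \pi(r,r)=\frac12+\frac1{\sqrt{2r}}+O(r^{-5/8}),
\]
and we determine $\pi(r,k)$ exactly whenever $k+C\sqrt k\le r\le(1+1/C)k$, where $C$ is an absolute constant. The main tool is a stability version of the Bollob\'as--Thomason bound with linear error. We also show that the Bollob\'as--Scott prediction fails for $r=16$.
\end{abstract}

\section{Introduction}

The Max-Cut problem asks for a bipartition of a graph with as many crossing edges as possible, and a theorem of Edwards \cite{Edwards73} gives the sharp general guarantee. In a \emph{judicious} partitioning problem one asks instead that every part be good at the same time; see \cite{BS02,Scott05} for surveys.

For hypergraphs, two such problems have been studied most. The first asks that each part \emph{span few} edges. Bollob\'as and Scott \cite{BS97} showed that a $3$-uniform hypergraph with $m$ edges has a $k$-partition with at most $m/k^3+O_k(m^{6/7})$ edges in each part, and Lin and Zeng \cite{LZ1} reduced the error to $O_k(m^{2/3})$. The second goes back to Bollob\'as, Reed and Thomason \cite{BRT93} and asks that each part \emph{meet many} edges. The two problems coincide for $k=2$.

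We study the second problem. For an $r$-uniform hypergraph $H$, let $b_k(H)$ be the largest $b$ for which $H$ has a $k$-partition with every part meeting at least $b$ edges, and put
\[
 \pi(r,k)=\liminf_{m\to\infty}\ \min_{e(H)=m}\frac{b_k(H)}m .
\]
Complete hypergraphs give $\pi(r,k)\le1-(1-1/k)^r$. On the diagonal $k=r$ this bound was expected to be the truth.

\begin{conjecture}[Bollob\'as and Scott \cite{BS00}]\label{conj}
For every $r\ge2$, we have $\pi(r,r)=1-(1-1/r)^r$.
\end{conjecture}

For $r\ge k\ge2$, the exact values that we have found in the literature are $\pi(2,2)=3/4$ (see \cite{BS02}), $\pi(3,2)=7/8$ \cite{BS97}, and $\pi(3,3)=19/27$. The last is due to Spink and Tiba \cite{ST20}, following work of Ma and Yu \cite{MY12}. Bollob\'as and Thomason conjectured that $b_r(H)\ge rm/(2r-1)$ for all $m$. Haslegrave \cite{H12,H14} proved this for $r=3$ and obtained $rm/(3r-4)$ in general. Very recently, Lin and Zeng settled the conjecture in a weighted form.

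\begin{theorem}[Lin and Zeng \cite{LZ2}]\label{thm:LZ}
Let $r\ge k\ge2$. Every nonnegatively weighted $r$-uniform hypergraph of total weight $1$ has a $k$-partition in which each part meets edges of total weight at least $r/(r+k-1)$.
\end{theorem}

They also gave a construction that disproves Conjecture~\ref{conj} for $r\ge17$. For $r\ge16$, their two results give
\[
 \frac12+\frac1{4r-2}\le\pi(r,r)\le\frac12+\frac1{\sqrt{2r}}-\frac1{2r}.
\]
This leaves the question of what should replace Conjecture~\ref{conj}. The edges in their construction consist of any $r-1$ vertices of a small set and one vertex of a very large set. With $k$ parts and a small set of size $2k-h$, it leads to the quantity
\[
 f(r,k)=\min_{h\in\{1,\dots,k\}}\left\{1-\Bigl(1-\frac1h\Bigr)\Bigl(1-\frac{r-1}{2k-h}\Bigr)\right\}.
\]
We prove that this construction is optimal to second order on the diagonal, and exactly optimal for a set of pairs $(r,k)$ of positive density.

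\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold whenever $C\le k\le r\le(1+1/C)k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r\ge k+C\sqrt k$, then $\pi(r,k)=f(r,k)$.
\item In all cases, $f(r,k)-Ck^{-5/8}\le\pi(r,k)\le f(r,k)$. Moreover,
\[
 \pi(r,r)=\frac12+\frac1{\sqrt{2r}}+O(r^{-5/8}).
\]
\end{enumerate}
\end{theorem}

For small $r$, hypergraphs with two kinds of high-degree vertices can do better than this construction. They give one further case of Conjecture~\ref{conj}.

\begin{theorem}\label{thm:16}
Conjecture~\ref{conj} is false for $r=16$.
\end{theorem}

We do not obtain the exact value of $\pi(r,r)$, and we do not compute $C$. Our arguments do not decide Conjecture~\ref{conj} for $4\le r\le15$.

The proof of Theorem~\ref{thm:main} has two steps. In Section~\ref{sec:stab} we show that, if Theorem~\ref{thm:LZ} is nearly tight, then almost all of the degree sum is carried by about $2k$ vertices, each meeting about half of the edges. The random greedy set and the stopping argument used there are those of \cite{LZ2}; what we add is an analysis of their losses. In Section~\ref{sec:part} we pair these vertices by a maximum matching and use the low-degree vertices to complete the remaining parts. Fixing the high-degree vertices first and then distributing the others with adjustable probabilities is the method of \cite{BS97}, also used in \cite{LZ1,MY12,ST20}.

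\section{Preliminaries}

A \emph{weighted $r$-graph} $H$ is a probability distribution $\mu$ on the $r$-subsets of a finite set $V$. Its edges are the sets of positive weight. For $X\subseteq V$, let $d(X)$ be the weight of the edges meeting $X$. Write $d(v)=d(\{v\})$ for the \emph{degree} of $v$, and $\cod(v,w)$ for the weight of the edges containing both $v$ and $w$. Put $d(v\mid w)=d(v)-\cod(v,w)$. The \emph{mass} of $X$ is $\sum_{v\in X}d(v)$, so $V$ has mass $r$. Write $x_+=\max\{x,0\}$.

Throughout, $r\ge k$ and
\[
 D=r-k,\qquad c=\tfrac12+\eps,\qquad Q=1-c,\qquad 0<\eps\le\eps_0 .
\]
A set $X$ is \emph{full} if $d(X)\ge c$, and its \emph{deficiency} is $\df(X)=c-d(X)$. The implied constants in Sections~\ref{sec:stab} and~\ref{sec:part} are absolute. We choose $\eps_0$ small, and a constant $C_0$ large, in terms of them.

Taking $h=\lceil\sqrt{2k}\rceil$ in the definition of $f$ shows that, for $0\le D\le k$,
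\begin{equation}\label{eq:f}
 f(r,k)\le\frac12+\frac D{2k}+\frac1{\sqrt{2k}}+O\Bigl(\frac1k+\frac D{k^{3/2}}\Bigr).
\end{equation}

Suppose that $L\subseteq V$ meets every edge. For $X\subseteq V\setminus L$ and $p\in[0,1]$, put
\[
 u(X,p)=\sum_{e:\,e\cap X=\varnothing}\mu(e)(1-p)^{|e\cap L|}.
\]
This is the expected weight missed by $X$ together with a $p$-random subset of $L$. Since $|e\cap L|\ge1$,
\begin{equation}\label{eq:scale}
 u(X,p')\le\frac{1-p'}{1-p}\,u(X,p)\qquad(0\le p<p'\le1).
\end{equation}
An \emph{allocation} consists of disjoint sets $X_1,\dots,X_k\subseteq V\setminus L$ and \emph{shares} $p_1,\dots,p_k\ge0$ such that $\sum_jp_j\le1$ and $u(X_j,p_j)\le Q$ for all $j$.

Besides Theorem~\ref{thm:LZ}, we quote one lemma. For an increasing family $\mathcal F\subseteq2^U$, order $U$ and one new element uniformly at random. Let $\ell(\mathcal F)$ be the probability that the set of elements preceding the new element is not in $\mathcal F$.

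\begin{lemma}[{Lin and Zeng \cite[Lemma 2.1]{LZ2}}]\label{lem:LZ}
Let $\mathcal F_1,\dots,\mathcal F_k$ be increasing families on a finite set $U$. If there are no pairwise disjoint sets $F_j\in\mathcal F_j$, $1\le j\le k$, then $\sum_j\ell(\mathcal F_j)\ge1$.
\end{lemma}

Call $H$ \emph{critical} if $D+1<5\eps k$, every degree is less than $c$, and $H$ does not have $k$ disjoint full sets. For such $H$ we have $1/k<5\eps$ and $r\le(1+5\eps)k$.

\section{Degrees in critical hypergraphs}\label{sec:stab}

In this section we prove the following stability theorem.

\begin{theorem}\label{thm:stab}
If $H$ is critical, then $\sum_{v\in V}d(v)\df(v)=O(\eps k)$.
\end{theorem}

\subsection{The random greedy set}

Let the vertices arrive at independent exponential times of rate $1/r$, and let $P_t$ be the set of vertices that have arrived by time $t$. Start with $I=\varnothing$, and add each arriving vertex to $I$ unless this would make $I$ full. The final set $I$ satisfies $d(I)<c$. If $P_t$ is not full, then $P_t$ is the greedy set at time $t$.

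Let $e$ be an edge and let $P$ be a non-full set disjoint from $e$. Call $v\in e$ \emph{$P$-early} if the set consisting of $P$, $v$, and the vertices of $V\setminus e$ arriving before $v$ is not full. Let $n(P,e)$ be the expected number of $P$-early vertices, and let $b(P,e)$ be the probability that there is at least one. Both are nonincreasing in $P$.

Let $g(P,e)$ be the probability that the greedy process started from $I=P$ meets $e$. When a $P$-early vertex arrives, either $I$ already meets $e$ or that vertex is accepted. Hence $g(P,e)\ge b(P,e)$.

\begin{lemma}\label{lem:early}
Fix an edge $e$, and let $\mathcal A$ be the event that some vertex of $e$ is $\varnothing$-early. On $\mathcal A$, let $P^*$ be the set of vertices of $V\setminus e$ that arrive before the first such vertex. Then
\[
 \Pr(\mathcal A)\ge\tfrac12+\Lambda_e,\qquad\text{where }\ \Lambda_e=\E\bigl[\one_{\mathcal A}\,(\tfrac12-b(P^*,e))_+\bigr].
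\]
\end{lemma}

\begin{proof}[\bf Proof.]
Choose distinct $v_1,\dots,v_k\in e$, and let $\mathcal F_j$ consist of the sets $X\subseteq V\setminus e$ for which $X\cup\{v_j\}$ is full. Disjoint members of these families would give $k$ disjoint full sets. Since $\ell(\mathcal F_j)$ is the probability that $v_j$ is $\varnothing$-early, Lemma~\ref{lem:LZ} gives $M:=n(\varnothing,e)\ge1$.

For any $P$, stop at the first $P$-early vertex. Let $P'$ consist of $P$ and the vertices of $V\setminus e$ that have arrived so far. The arrival times are memoryless, so the conditional expected number of later $P$-early vertices is at most $n(P',e)\le n(P,e)$. Thus $n(P,e)\le b(P,e)(1+n(P,e))$. In particular,
\begin{equation}\label{eq:nb}
 n(P,e)\le2b(P,e)\qquad\text{if }b(P,e)\le\tfrac12 .
\end{equation}
For $P=\varnothing$, the same argument gives $M\le\E[\one_{\mathcal A}(1+n(P^*,e))]$, that is,
\[
 \Pr(\mathcal A)\ge\frac M{1+M}+\E\Bigl[\one_{\mathcal A}\frac{M-n(P^*,e)}{1+M}\Bigr].
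\]
The last fraction is nonnegative. As $M\ge1$, it is also at least $(1-n(P^*,e))/2$. The lemma follows from \eqref{eq:nb}.
\end{proof}

For a non-full set $P$, let $J(P)$ be the set of vertices $v$ for which $P\cup\{v\}$ is full. For an edge $e$ disjoint from $P$, put
\[
 a(P,e)=\frac{|e\setminus J(P)|}r,\qquad \kappa(P,e)=\frac{|J(P)\setminus e|}r .
\]
We suppress the arguments $(P,e)$, and write $\langle F\rangle=\sum_{e:\,e\cap P=\varnothing}\mu(e)F(P,e)$. Define
\[
 \chi=(g-b)+(a+b)(\tfrac12-b)_+,\qquad \Phi(P)=\bigl(\df(P)-\langle g\rangle\bigr)+\langle\chi\rangle .
\]
The first term of $\Phi(P)$ is nonnegative, because $d(P)+\langle g\rangle$ is the expected final value of $d(I)$ for the process started from $P$. Set $\Phi(P)=0$ if $P$ is full.

\begin{lemma}\label{lem:loss}
We have $\int_0^1\E\,\Phi(P_t)\,dt\le4\eps$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $\Gamma_e$ be the probability that $I$ meets $e$ and $\mathcal A$ fails. By Lemma~\ref{lem:early}, $\E d(I)\ge\frac12+\sum_e\mu(e)(\Gamma_e+\Lambda_e)$. Hence each of the nonnegative quantities
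\[
 \E[c-d(I)],\qquad\sum_e\mu(e)\Gamma_e,\qquad\sum_e\mu(e)\Lambda_e
\]
is at most $\eps$. For each $t$, the first of them bounds the expected contribution of the first term of $\Phi(P_t)$.

Let $\mathcal B_t$ be the event that $P_t$ is not full and misses $e$, and evaluate $a,b,g$ at $(P_t,e)$. Given $P_t$ on this event, $\mathcal A$ has probability $b$, the set $I$ meets $e$ with probability $g$, and $P^*\supseteq P_t$ on $\mathcal A$. Therefore
\[
 \Gamma_e\ge\E[\one_{\mathcal B_t}(g-b)],\qquad \Lambda_e\ge\E[\one_{\mathcal B_t}\,b\,(\tfrac12-b)_+].
\]
Moreover, on $\mathcal B_t$ the vertices of $e\setminus J(P_t)$ arrive at total rate $a$. Such an arrival is the first $\varnothing$-early vertex, and then $P^*=P_t$. Thus
\[
 \Lambda_e\ge\int_0^1\E[\one_{\mathcal B_t}\,a\,(\tfrac12-b)_+]\,dt .
\]
Summing these three inequalities over $e$ with weights $\mu(e)$ proves the lemma.
\end{proof}

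\subsection{Excluding intermediate degrees}

\begin{lemma}\label{lem:middle}
Every non-full set $P$ satisfies $\min\{d(P),\df(P)\}\le80\,\Phi(P)+2\eps$.
\end{lemma}

\begin{proof}[\bf Proof.]
We first show that
\begin{equation}\label{eq:chi}
 \chi\ge\frac{a+b}6\quad\text{if }b\le\frac13,\qquad
 \chi\ge\frac1{40}\min\Bigl\{1,\frac\kappa a\Bigr\}\quad\text{if }b>\frac13 .
\end{equation}
The first bound is immediate. Suppose that $b>1/3$, so that $a>0$. Delete the vertices of $J=J(P)$ from the arrival process, and let $\Theta\in(0,\infty]$ be the time of the first $P$-early vertex in what remains. The greedy process started from $P$ rejects all of $J$, so $g\ge\Pr(\Theta<\infty)$.

In the original process, a $P$-early vertex exists exactly when $\Theta$ is finite and precedes every arrival from $J\setminus e$. These arrivals are independent of $\Theta$, so $b=\E[e^{-\kappa\Theta};\Theta<\infty]$. Also $\Pr(\Theta\le1/(6a))\le1/6$, since a finite $\Theta$ is an arrival time of a vertex of $e\setminus J$. Hence $\Pr(1/(6a)<\Theta<\infty)\ge1/6$, and
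\[
 g-b\ge\E[1-e^{-\kappa\Theta};\Theta<\infty]\ge\tfrac16\bigl(1-e^{-\kappa/(6a)}\bigr).
\]
This proves \eqref{eq:chi}. Now put $j=|J|/r$, and note that $\kappa=a+j-1$.

If $j\ge1$, then $\kappa\ge a$, so $\chi\ge b/40$ for every edge missing $P$. Consequently
\[
 \df(P)=\bigl(\df(P)-\langle g\rangle\bigr)+\langle g-b\rangle+\langle b\rangle\le41\,\Phi(P).
\]

If $1/2\le j<1$, then $\kappa\le a\le1$, so $\chi\ge\kappa/40$. Since all degrees are less than $c$,
\[
 40\,\Phi(P)\ge\langle\kappa\rangle\ge j(1-d(P))-jc=j(\df(P)-2\eps).
\]

If $j<1/2$, then $a>1/2$ for every edge missing $P$. Using $\langle b\rangle\le\langle g\rangle\le\df(P)$, we get
\[
 2\Phi(P)\ge\langle\tfrac12-b\rangle\ge\tfrac12(1-d(P))-\df(P)=\tfrac12d(P)-\eps .
\]
The lemma holds in each case.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:stab}]
Put $\rho(P)=\min\{d(P),\df(P)\}_+$. Lemmas~\ref{lem:loss} and~\ref{lem:middle} give
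\begin{equation}\label{eq:rho}
 \int_0^1\E\,\rho(P_t)\,dt=O(\eps).
\end{equation}
Let $S$ be the set of vertices of degree at most $0.1$, and let $sr$ be its mass, so that $s\le1$. There are at most $10r$ other vertices. With probability at least $e^{-10}$, none of them arrives by time $1$.

Let $X=d(P_t\cap S)$, and let $Y\ge X$ be the mass of $P_t\cap S$. For $t\le1$ we have $\E Y\le ts$ and
\[
 \E X=\sum_e\mu(e)\bigl(1-\exp(-t|e\cap S|/r)\bigr)\ge ts/2 .
\]
If $Y>1/4$, then removing any one vertex leaves mass greater than $0.15$. So for $t\le1/30$, independence and Markov's inequality give $\E[Y;Y>1/4]\le ts\cdot t/0.15\le ts/4$. For these $t$,
\[
 \E\,\rho(P_t)\ge e^{-10}\,\E[X;X\le1/4]\ge e^{-10}ts/4 .
\]
By \eqref{eq:rho}, $s=O(\eps)$.

For $v\notin S$ and $t\le1$, the event $P_t\setminus S=\{v\}$ has probability at least $e^{-10}t/(2r)$ and is independent of $Y$. On this event, $\rho(P_t)\ge\min\{0.1,\df(v)-Y\}\ge\df(v)/6-Y$. Hence
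\[
 \E\,\rho(P_t)\ge\frac{e^{-10}t}{2r}\sum_{v\notin S}\Bigl(\frac{\df(v)}6-s\Bigr).
\]
By \eqref{eq:rho} again, $\sum_{v\notin S}\df(v)=O(\eps r)$. The two estimates together prove the theorem.
\end{proof}

\section{Partitioning critical hypergraphs}\label{sec:part}

This section is devoted to the following result.

\begin{theorem}\label{thm:critical}
Let $H$ be critical. Let $L$ meet every edge and consist of vertices of degree less than $\eps^{1/4}$. Then $H$ has an allocation if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $2k\bigl(\eps-\frac D{2k}\bigr)_+^2+C_0\bigl(k\eps^{9/4}+\eps^{3/4}\bigr)\le1$;
\item $D\ge C_0\sqrt k$ and $c\le f(r,k)$.
\end{enumerate}
\end{theorem}

Put
\[
 \theta=\eps^{1/4},\qquad K=1/\theta,\qquad p_0=K/k .
\]
Let $B$ be the set of vertices of degree at least $\theta$, and let $T=V\setminus(B\cup L)$. By Theorem~\ref{thm:stab}, the vertices of degree at most $0.4$ have mass $O(\eps k)$, so only $O(\eps^{3/4}k)$ of them lie in $B$. The other vertices have total deficiency $O(\eps k)$, so their number is $r/c+O(\eps k)$. Thus $V\setminus B$ has mass $O(\eps k)$, and
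\begin{equation}\label{eq:B}
 2k-O(\eps k)\le|B|\le2k+O(\eps^{3/4}k).
\end{equation}
Moreover, we can fix a positive $\delta=O(\eps)$ such that at most $k/10$ vertices of $B$ have deficiency greater than $\delta$.

\subsection{Matching the vertices of large degree}

In the next lemma, the constants in the conclusion depend on the constant in the hypothesis.

\begin{lemma}\label{lem:match}
Let $W\subseteq B$ with $|B\setminus W|=O(\eps k)$, and let $G$ be a graph on $W$ that contains every full pair as an edge.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If at most $k/10$ vertices of $W$ have deficiency greater than $\delta'$, then $G$ has a maximum matching whose unmatched vertices all have deficiency at most $\delta'$.
\item Take such a matching for $\delta'=\delta$. Suppose that it has at most $k$ edges and leaves at least two vertices unmatched. Then there is a set $F$ of $k-O(\eps k)$ matched vertices, lying in distinct matching edges and of mass at least $k/2-O(\eps k)$, such that each vertex of $F$ is adjacent to every unmatched vertex, and
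\begin{equation}\label{eq:cod}
 \sum_{v\in F}\cod(v,w)=O(\eps k)\qquad\text{for every }w\in W\setminus F .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
(i) Let $W_0$ be the set of vertices of $W$ with deficiency at most $\delta$. Then $1.8k\le|W_0|\le3k$, so each edge of $H$ omits at least $0.7k$ vertices of $W_0$. For $v\in W$, this gives $\sum_{w\in W_0}d(v\mid w)\ge0.7k\,d(v)$. A vertex $w$ not adjacent to $v$ contributes less than $\delta$, and $3k\delta\le0.1k\,d(v)$. A neighbor contributes at most $d(v)$. Hence $G$ has minimum degree at least $0.6k$.

If $v$ is unmatched in a maximum matching, then all its neighbors are matched. One of them has a partner of deficiency at most $\delta'$, and we may match $v$ in place of that partner. Repeating this for the unmatched vertices of deficiency greater than $\delta'$ proves (i).

(ii) Fix an unmatched vertex $x$, and let $F=\{v\in W:d(v\mid x)\ge2\delta\}$. Any unmatched vertex $x'$ is not adjacent to $x$, so $d(x'\mid x)<\delta$. Thus $x'\notin F$. For $v\in F$ we have $d(v\mid x')\ge d(v\mid x)-d(x'\mid x)\ge\delta$, so $\{v,x'\}$ is full. A matching edge inside $F$ would therefore lie on an augmenting path. So the vertices of $F$ lie in distinct matching edges, and $|F|\le k$.

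We have $\sum_{v\in V}d(v\mid x)=r(1-d(x))\ge kQ$, and the vertices outside $F$ contribute $O(\eps k)$ to this sum. Hence $\sum_{v\in F}d(v\mid x)\ge k/2-O(\eps k)$. All degrees are less than $c$, so $F$ has the stated size and mass, and
\[
 \sum_{v\in F}\cod(v,x)\le kc-k/2+O(\eps k)=O(\eps k).
\]
Finally, $\cod(v,w)\le\cod(v,x)+d(w\mid x)$ gives \eqref{eq:cod}.
\end{proof}

\subsection{Distributing the vertices of small degree}

A \emph{patch} is a subset of $T$, possibly empty, of mass at most $2\theta$. A patch $Y$ \emph{completes} a set $X\subseteq B$ if $u(X\cup Y,p_0)\le Q$.

We run the following procedure. Initially $W=B$, $k'=k$, $T'=T$, and $G$ is the graph of full pairs on $W$. At any stage, let $\nu$ be the matching number of $G$, and put
\[
 i=k'-\nu,\qquad z=|W|-2\nu .
\]
Thus $i$ parts are still missing and $z$ vertices are unmatched. While $i\ge1$, perform one of the following operations if possible.
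\begin{enumerate}[label=(O\arabic*),leftmargin=3em]
\item If $z<3i$ and a patch $Y\subseteq T'$ completes a vertex $v\in W$, then set aside $\{v\}\cup Y$ as a part with share $p_0$. Delete $v$ from $W$ and $Y$ from $T'$, and decrease $k'$ by $1$.
\item If a patch $Y\subseteq T'$ completes a pair in $W$ whose addition to $G$ increases $\nu$, then add this edge. Reserve $Y$ and a share $p_0$ for it, and delete $Y$ from $T'$. When we work under (b), this operation is allowed only if $z\ge2i$.
\end{enumerate}

If $i\ge1$ initially, then $i=O(\eps k)$. This follows from \eqref{eq:B} if $z\le1$, and from Lemma~\ref{lem:match} with $W=B$ otherwise. Neither operation increases $i$, and (O2) decreases it. The quantity $z-2i=|W|-2k'$ is initially at least $-O(\eps k)$. It is unchanged by (O2). It is increased by $1$ by (O1), which is performed only while it is less than $i$. So there are $O(\eps k)$ operations, and they use a total share of $O(\eps K)=O(\eps^{3/4})$.

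If we end with $i\le0$, then the parts set aside and $k'$ matching edges, with their reserved patches, form an allocation. From now on, assume that we end with $i\ge1$. Then
\[
 i=O(\eps k),\qquad k-\nu=O(\eps k),\qquad z=O(\eps^{3/4}k).
\]

Fix a maximum matching as in Lemma~\ref{lem:match}(i) with $\delta'=\delta$. If $z\ge2$, call a matching edge \emph{regular} if it meets $F$. Its end in $F$ is its \emph{anchor}, and its other end is its \emph{mate}. If $z\le1$, call all matching edges regular and name their ends arbitrarily. Since the procedure has stopped, we have the following.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item If $z<3i$, then no patch in $T'$ completes a vertex of $W$.
\item If $z\ge2$ and (O2) is allowed, then no patch in $T'$ completes a pair of mates.
\end{enumerate}
For (P2), note that the two anchors can be matched to two unmatched vertices, so an edge between the mates would increase $\nu$.

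A \emph{random patch} is obtained by taking each vertex of $T'$ independently with probability $p_0$, and replacing the result by $\varnothing$ if its mass exceeds $2\theta$. Up to $1/p_0$ random patches can be coupled so as to be disjoint. Let $m'=O(\eps k)$ be the mass of $T'$. A discarded set has mass greater than $\theta$ after any one of its vertices is removed. By independence and Markov's inequality, the expected discarded mass is at most
\begin{equation}\label{eq:trunc}
 (p_0m')^2/\theta=O(\eps^{1/4})\,m'/k=O(\eps^{5/4}).
\end{equation}
For $X\subseteq W$, let $\bar u(X)=\E\,u(X\cup Y,p_0)$, where $Y$ is a random patch.

\begin{lemma}\label{lem:avg}
Let $\cR$ consist of all but $O(\eps k)$ regular edges. Let $u_0$ be the average of $\bar u$ over the anchors of $\cR$, and let $u_j$ be its average over the $j$-sets of mates of $\cR$, for $j=1,2,3$. Put $\beta=(i+D)/k$. Then, for some $\xi=O(\eps^{5/4})$,
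\begin{equation}\label{eq:A}
 u_0+u_1\le1-\beta+\frac z{2k}+\xi .
\end{equation}
If $z\ge2$, then also
\begin{align}
 u_0+u_2&\le1-\frac{3\beta}2+\frac z{2k}+\xi,\label{eq:C}\\
 u_0+u_2&\le1-\beta+\xi,\label{eq:C2}\\
 u_j&\le c-\frac{j\beta}2+\xi\qquad(j=2,3).\label{eq:D}
\end{align}
These bounds remain valid if $O(\eps k)$ further patches are first deleted from $T'$.
\end{lemma}

\begin{proof}[\bf Proof.]
Put $\nu_1=|\cR|=k-O(\eps k)$ and $\nu_2=\nu-\nu_1$. Choose an edge $e$ of $H$ according to $\mu$. Let $\varphi$ be the proportion of the anchors of $\cR$ that lie in $e$, and let $\psi$ be the proportion of the mates of $\cR$ that do not. Let $\gamma$ count the vertices of $e\cap W$ not covered by $\cR$. Put
\[
 \lambda=|e\cap(T\setminus T')|,\qquad
 \sigma=\frac{|e\cap(T'\cup L)|}{\nu_1},\qquad
 \tau=\frac{\gamma-\nu_2-i-D+\lambda}{\nu_1}.
\]
Counting the vertices of $e$ gives $k+D\le\nu_1(\varphi+1-\psi+\sigma)+\gamma+\lambda+(k-k')$. Since $k'=\nu_1+\nu_2+i$, this says that
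\begin{equation}\label{eq:point}
 0\le\psi\le\varphi+\tau+\sigma .
\end{equation}

We have $-O(\eps)\le\tau\le2$, $\sigma\le2$, $\E\sigma=O(\eps)$ and $\E\lambda=O(\eps^{5/4}k)$. Also $\gamma\le z+2\nu_2=O(\eps^{3/4}k)$ and $\E\gamma\le c(z+2\nu_2)$. Therefore
\begin{equation}\label{eq:tau}
 \E\tau\le\frac z{2k}-\beta+O(\eps^{5/4}),\qquad\E\tau^2=O(\eps^{5/4}).
\end{equation}
Suppose that $z\ge2$. Then $1/2-O(\eps)\le\E\varphi<c$ by Lemma~\ref{lem:match}(ii). Take the unmatched vertices, together with one end outside $F$ of each matching edge not in $\cR$. At least $\gamma-\nu_2$ of these $z+\nu_2$ vertices lie in $e$. By \eqref{eq:cod}, $\E[\varphi(\gamma-\nu_2)]\le O(\eps)(z+\nu_2)$, and so
\begin{equation}\label{eq:tauphi}
 \E[\tau\varphi]\le-\beta/2+O(\eps^{5/4}).
\end{equation}

Let $\omega=(1-p_0)^{\nu_1\sigma}\le\exp(-K\sigma/2)$. A random $j$-set of mates avoids $e$ with probability at most $\psi^j$. By \eqref{eq:trunc},
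\[
 u_0\le\E[(1-\varphi)\omega]+O(\eps^{5/4}),\qquad u_j\le\E[\psi^j\omega]+O(\eps^{5/4}).
\]
As $K$ is large, $(A+8\sigma)\omega\le A$ whenever $A\ge1/2$. By \eqref{eq:point},
\[
 (1-\varphi+\psi)\omega\le(1+\tau+\sigma)\omega\le1+\tau ,
\]
and \eqref{eq:tau} gives \eqref{eq:A}. Similarly, $\psi^2\le(\varphi+\tau+\sigma)(1+\tau+\sigma)\le(\varphi+\tau)(1+\tau)+8\sigma$, so
\[
 (1-\varphi+\psi^2)\omega\le1+\tau+\tau\varphi+\tau^2 .
\]
Together with \eqref{eq:tau} and \eqref{eq:tauphi}, this gives \eqref{eq:C}.

Now let $j\in\{2,3\}$ and $A=(\varphi+\tau)_+$. If $A\ge6/K$, then $(A+\sigma)^j\omega\le A^j\exp(j\sigma/A)\,\omega\le A^j$. If $A<6/K$, then $((A+\sigma)^j-A^j)\omega\le j\sigma(A+\sigma)^{j-1}\omega=O(\sigma/K)$. Moreover, since $0\le\varphi\le1$ and $-1/3\le\tau\le2$,
\[
 A^j\le\varphi^j+j\tau\varphi^{j-1}+O(\tau^2)\le\varphi+j\tau\varphi+O(\tau^2).
\]
Hence $\E[\psi^j\omega]\le\E\varphi-j\beta/2+O(\eps^{5/4})$. As $\E\varphi<c$ and $\omega\le1$, both \eqref{eq:D} and \eqref{eq:C2} follow.
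\end{proof}

\subsection{Partitioning on and near the diagonal}

\begin{proof}[\bf Proof of Theorem~\ref{thm:critical} under (a)]
Regard the matching edges as parts. Each of the following moves increases the number of parts by one.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item Split a regular edge into two new parts, its anchor and its mate.
\item Take two regular edges and match one of their anchors to an unmatched vertex. The other anchor is a new part, and so is the pair of mates.
\item Take two regular edges and match both anchors to unmatched vertices. The pair of mates is a new part.
\end{enumerate}
We perform $i$ moves on distinct, uniformly random regular edges. If $z\ge3i$, all moves are (M3). If $2\le z<3i$, we use (M2) exactly $\min\{z,i\}$ times and (M1) otherwise. If $z\le1$, all moves are (M1).

Give the at most $2i$ new parts disjoint random patches, independently of the moves. For a new part $X$ with patch $Y$, call $u(X\cup Y,p_0)-Q$ its \emph{excess}. By (P1) and (P2), every excess is positive.

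We claim that the expected total excess is at most $i(2\eps-\beta+\xi)+O(\eps)$. Note that $1-2Q=c-Q=2\eps$. The claim follows from \eqref{eq:D} if $z\ge3i$, from \eqref{eq:C2} if $\max\{2,i\}\le z<3i$, and from \eqref{eq:A} if $z\le1$. If $2\le z<i$, then \eqref{eq:A} and \eqref{eq:C} bound the expectation by
\[
 i\Bigl(2\eps-\beta+\frac z{2k}+\xi\Bigr)-\frac{z\beta}2\le i(2\eps-\beta+\xi),
\]
because $\beta\ge i/k$. So for some outcome the total excess is at most
\[
 i\Bigl(2\eps-\frac Dk-\frac ik\Bigr)+O(k\eps^{9/4}+\eps)\le k\Bigl(\eps-\frac D{2k}\Bigr)_+^2+O(k\eps^{9/4}+\eps).
\]
By \eqref{eq:scale}, a new part of excess $\Delta$ needs a share of at most $p_0+\Delta/Q$. Every other part is a full pair, or has its own reserved patch and share $p_0$. Since $1/Q=2+O(\eps)$, the total share is at most
\[
 2k\Bigl(\eps-\frac D{2k}\Bigr)_+^2+O(k\eps^{9/4}+\eps^{3/4}),
\]
which is at most $1$ by (a).
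\end{proof}

\subsection{Partitioning away from the diagonal}

\begin{proof}[\bf Proof of Theorem~\ref{thm:critical} under (b)]
By (b) and \eqref{eq:f},
\begin{equation}\label{eq:eps}
 \eps\le\frac D{2k}+O(k^{-1/2})\le\frac{0.6D}k .
\end{equation}
In particular, $\xi\le0.1D/k$ in Lemma~\ref{lem:avg}.

\medskip\noindent\emph{Case 1: $z\ge2i$.}
If $z<3i$, then (P1), (P2) and \eqref{eq:C} give $1-2\eps<u_0+u_2\le1-1.4D/k$, contrary to \eqref{eq:eps}. So $z\ge3i$. By \eqref{eq:D},
\[
 u_3\le Q+2\eps-1.4D/k<Q .
\]
Hence some triple of mates is completed by a patch. Delete this patch from $T'$ and the three regular edges from $\cR$. Lemma~\ref{lem:avg} still applies, so we can repeat this until we have $i$ disjoint triples with disjoint patches. Now match their $3i$ anchors to unmatched vertices. This gives an allocation with total share $O(\eps^{3/4})$.

\medskip\noindent\emph{Case 2: $z<2i$.}
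Since $z-2i$ never decreases, (O2) was never used. Put
\[
 y=k-k',\qquad h=2k'-|W|=2i-z,\qquad U_h=1-\frac{r-1}{2k-h}.
\]
Then $1\le h\le k$ and $|W|=2k-h-2y$. Since $c\le f(r,k)$,
\begin{equation}\label{eq:Qh}
 Q\ge(1-1/h)U_h .
\end{equation}
We shall split $W$ into $h$ single vertices and $k'-h$ full pairs.

For a random edge $e$, let $\eta$ be the number of its vertices in the parts set aside, and let $s=|e\cap(T'\cup L)|-1\ge0$. Then $\E\eta\le(c+2\theta)y\le0.6y$. Also $S:=\E s$ is at least the mass of $T'$. The proportion of $W$ lying outside $e$ is $A+\sigma$, where now
\[
 A=1-\frac{r-1-\eta}{|W|}\ge\frac13,\qquad\sigma=\frac s{|W|}\le1 .
\]
We have $(A+\sigma)(1-p_0)^s\le A\exp((3-K)\sigma)\le A-\sigma/6$. Moreover,
\[
 \E A\le1-\frac{r-1-0.6y}{2k-h-2y}\le U_h-\frac y{6k}.
\]
Let $\bar U$ be the average of $\bar u(\{v\})/(1-p_0)$ over $v\in W$. The last two estimates, together with (P1) and the middle expression in \eqref{eq:trunc}, give
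\begin{equation}\label{eq:Ubar}
 Q<\bar U\le U_h-\frac y{6k}-\frac S{24k}.
\end{equation}
On the other hand, \eqref{eq:eps} gives
\begin{equation}\label{eq:Uh}
 U_h\le1-\frac{r-1}{2k}-\frac h{5k}\le Q+O(k^{-1/2})-\frac h{5k}.
\end{equation}
Therefore $h+y+S=O(\sqrt k)$. It follows that $V\setminus W$ has mass $O(\sqrt k)$, and that
\begin{equation}\label{eq:defW}
 \sum_{v\in W}\df(v)\le2kc-r+O(\sqrt k)\le O(\sqrt k).
\end{equation}

Let $W_1$ consist of the $h$ vertices of $W$ with the smallest values of $\bar u$, and let $W_2=W\setminus W_1$. Then $|W_2|=2(k'-h)$. We claim that $G[W_2]$ has a perfect matching. Otherwise, by \eqref{eq:defW} and Lemma~\ref{lem:match}(i), some maximum matching misses two vertices $x,x'$ of deficiency $O(k^{-1/2})$. We have
\[
 \sum_{w\in W_2}d(w\mid x)\ge r(1-d(x))-O(\sqrt k).
\]
A non-neighbor of $x$ contributes less than $\df(x)$, and a neighbor contributes at most $1-d(x)$. So $x$ has at least $r-O(\sqrt k)$ neighbors in $W_2$. This exceeds $k$, since $D\ge C_0\sqrt k$. The same holds for $x'$. All these neighbors are matched, and the matching has fewer than $k$ edges. Hence some matching edge sends at least three edges to $\{x,x'\}$. This gives an augmenting path and proves the claim.

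It remains to choose the shares. Give the vertices $v\in W_1$ disjoint patches $Y_v$ such that the numbers
\[
 U(v)=\frac{u(\{v\}\cup Y_v,p_0)}{1-p_0}
\]
have average at most $\bar U$. Put $p_v=1-Q/U(v)$. By (P1) we have $p_v>p_0$, so \eqref{eq:scale} gives $u(\{v\}\cup Y_v,p_v)\le Q$. By concavity, the total share of all $k$ parts is at most
\[
 h(1-Q/\bar U)+yp_0 .
\]
If $h-1<6K$, then by \eqref{eq:Ubar} and \eqref{eq:Uh} this is $O(Kk^{-1/2}+\eps^{3/4})=O(\eps^{1/4})$, which is less than $1$. If $h-1\ge6K$, then by \eqref{eq:Qh} and \eqref{eq:Ubar} it is at most
\[
 1-(h-1)\frac{U_h-\bar U}{\bar U}+\frac{yK}k\le1-\frac{(h-1)y}{6k}+\frac{yK}k\le1 .
\]
In both cases we have an allocation.
\end{proof}

\section{Constructions}

The following lemma is the case $s=1$ of \cite[Proposition 4.1]{LZ2}, with $k$ parts in place of $r$. We include the short argument.

\begin{lemma}\label{lem:upper}
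If $r\ge k$ and $f(r,k)<2/3$, then $\pi(r,k)\le f(r,k)$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $h$ attain the minimum in $f(r,k)$, and put $U=1-(r-1)/(2k-h)$, so that $(1-1/h)U>1/3$. Then $h\ge2$, so $0<U\le1/2$, and hence $h\ge4$. Take disjoint sets $A$ and $Y$ with $|A|=2k-h$ and $Y$ arbitrarily large. The edges are all sets consisting of $r-1$ vertices of $A$ and one vertex of $Y$.

Suppose that every part of a $k$-partition misses a proportion of the edges less than $(1-1/h)U$. Consider a part with $j$ vertices of $A$ and a proportion $p$ of $Y$. If $j=1$, it misses a proportion $(1-p)U$, so $p>1/h$. If $j=0$, then $p>1/2\ge2/h$. Thus $p\ge(2-j)/h$ for every part, with strict inequality if $j\le1$. Some part has $j\le1$, so summing over the parts gives $1>(2k-|A|)/h=1$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:16}]
Let $\Gamma$ be a subdivision of $K_4$ on $14$ vertices in which every edge is subdivided. It has $16$ edges and minimum degree $2$. Exactly four of its edges join two vertices of degree $2$. Each of these four pairs misses $13$ edges of $\Gamma$, and every other pair of vertices misses at most $12$.

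Take disjoint sets $A,Z,Y$ with $|A|=14$, $|Z|=13$ and $|Y|=N$, where $14!$ divides $N$. Assign to each $y\in Y$ a copy $\Gamma_y$ of $\Gamma$ on $A$, using each bijection $V(\Gamma)\to A$ equally often. The edges of our $16$-uniform hypergraph are
\[
 A\cup\{z,y\}\quad(z\in Z,\ y\in Y),\qquad Z\cup\{a,a',y\}\quad(y\in Y,\ aa'\in E(\Gamma_y)).
\]
There are $29N$ of them.

Suppose that each part of a $16$-partition misses at most $10.33N$ edges. Consider a part containing $\alpha$ vertices of $A$, $\zeta$ vertices of $Z$ and $pN$ vertices of $Y$. Count the edges missed by its vertices in $A\cup Z$, and subtract those that its vertices in $Y$ can meet. This gives the following bounds.
\[
\begin{array}{c|c|c}
(\alpha,\zeta)&\text{missed edges, divided by }N&\text{consequence}\\\hline
(0,0)&29(1-p)&p\ge0.64\\[2pt]
(0,1)&12(1-p)&p\ge0.139\\[2pt]
(1,0)&\ge16\cdot\frac{12}{14}-14p&p\ge0.241\\[2pt]
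(2,0)&\ge16\cdot\frac{66}{91}-\frac4{91}-12p&p\ge0.102
\end{array}
\]
In each of these cases, $0.139\alpha+0.241\zeta+p\ge0.38$. For every other pair $(\alpha,\zeta)$, this inequality holds even with $p=0$. Summing over the $16$ parts gives
\[
 6.079=14\cdot0.139+13\cdot0.241+1\ge16\cdot0.38=6.08,
\]
a contradiction. Hence $1-\pi(16,16)\ge10.33/29>0.3562$, whereas $(15/16)^{16}<0.3561$.
\end{proof}

\section{Proof of the main theorem}

We first remove the assumption that $H$ is critical.

\begin{lemma}\label{lem:lower}
Let $r\ge k$ and $0<\eps\le\eps_0$. If condition \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:critical} holds, then $\pi(r,k)\ge1/2+\eps$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $H$ be a weighted $r$-graph with a set $L$ that meets every edge and consists of vertices of degree less than $\eps^{1/4}$. We show by induction on $k$ that $H$ has $k$ disjoint full sets or an allocation. This is trivial for $k=1$.

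Suppose that some vertex $v$ has $d(v)\ge c$, and use $\{v\}$ as one part. Delete $v$ from each edge containing it. From each other edge, delete one vertex so that the edge still meets $L$. This gives a weighted $(r-1)$-graph, and the deletions do not increase any $d(X)$ or decrease any $u(X,p)$. Condition (a) passes from $(r,k)$ to $(r-1,k-1)$. So does (b), because
\[
 \frac{r-2}{2k-2-h}\ge\frac{r-1}{2k-h}\qquad(r>k,\ 1\le h\le k-1).
\]
Thus the induction hypothesis applies.

We may now assume that all degrees are less than $c$. If $D+1\ge5\eps k$, then
\[
 \frac r{r+k-1}=\frac12+\frac{D+1}{2(2k+D-1)}\ge c,
\]
and Theorem~\ref{thm:LZ} gives $k$ disjoint full sets. Otherwise, either such sets exist or $H$ is critical, in which case Theorem~\ref{thm:critical} gives an allocation. This completes the induction.

Now let $H$ be an $r$-uniform hypergraph with $m$ edges, where $m\to\infty$ with $r,k,\eps$ fixed. Let $L$ be the set of vertices lying in fewer than $m^{1-1/(2r)}$ edges. There are at most $rm^{1/(2r)}$ other vertices, so at most $r^r\sqrt m$ edges miss $L$. Discard these edges and give the rest equal weights. All degrees in $L$ are then $o(1)$.

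If there are $k$ disjoint full sets, extend them to a partition. Otherwise, take an allocation $(X_j,p_j)$. Independently for each vertex of $L$, add it to $X_j$ with probability $p_j$, and then place all unassigned vertices arbitrarily. Before this last step, the weight missed by part $j$ has mean $u(X_j,p_j)\le Q$. By the Efron--Stein inequality, its variance is at most $\sum_{v\in L}d(v)^2=o(1)$. Chebyshev's inequality gives a partition in which every part meets at least $(c-o(1))m$ edges.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
For large $C$, \eqref{eq:f} gives $f(r,k)\le1/2+\eps_0<2/3$. So $\pi(r,k)\le f(r,k)$ by Lemma~\ref{lem:upper}.

If $D\ge C_0\sqrt k$, take $\eps=f(r,k)-1/2>0$. Then (b) holds, and Lemma~\ref{lem:lower} gives $\pi(r,k)=f(r,k)$. This proves (i), and also (ii) in this range.

If $D<C_0\sqrt k$, take
\[
 \eps=\frac D{2k}+\frac1{\sqrt{2k}}-C_1k^{-5/8},
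\]
where $C_1$ is a large constant and $k$ is large in terms of $C_1$. Then
\[
 2k\Bigl(\eps-\frac D{2k}\Bigr)_+^2\le1-C_1k^{-1/8}.
\]
Since $0<\eps\le(C_0+1)k^{-1/2}$, we also have $C_0(k\eps^{9/4}+\eps^{3/4})\le C_1k^{-1/8}$, provided $C_1$ is large in terms of $C_0$. Thus (a) holds, and Lemma~\ref{lem:lower} gives
\[
 \pi(r,k)\ge\frac12+\frac D{2k}+\frac1{\sqrt{2k}}-C_1k^{-5/8}.
\]
Comparing this with \eqref{eq:f} proves both assertions of (ii).
\end{proof}

\section*{Declaration on the Use of AI}

This paper, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

\end{document}
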